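\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ncl}{ncl}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\T}{\mathcal T}

\title{The Burau Kernel at Roots of Unity without Cone Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Dlugie's description of the kernel of the reduced Burau representation at certain roots of unity. The original proof rests on Thurston's theorem that certain completed moduli spaces of polyhedra are orbifolds. Ours uses one residue computation, a local calculation for a pair of colliding points, and general position. It treats all cases at once and needs no local model where three or more points collide.
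\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the reduced Burau representation
\[
\beta_n:B_n\to\GL_{n-1}(\mathbb Z[t^{\pm}])
\]
and its specialization $\beta(-q)$ at $t=-q$, where $q$ is a root of unity. Dlugie \cite{Dlu} determined the kernel of $\beta(-q)$ in nineteen cases with $n\ge4$, and in an infinite family with $n=3$. Our aim is to prove this result directly. We write $\sigma$ for a half-twist generator, $\tau_p$ for a full twist on $p$ strands, and $\ncl$ for normal closure in $B_n$.

\begin{theorem}[The kernel at roots of unity]\label{thm:main}
Let $n,d\ge3$ and put $\mu=\frac12-\frac1d$. Suppose that $1<n\mu<2$, and that either $(n-1)\mu-1=1/j$ for a positive integer $j$, or $(n-1)\mu\le1$, in which case we put $j=\infty$. Let $q$ be a primitive $d$-th root of unity and let $\ell$ be the order of $(-q)^n$. Then
\[
\ker\beta(-q)=\ncl(\sigma^d,\tau_{n-1}^j)\cdot\langle\tau_n^\ell\rangle,
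\]
where $\tau_{n-1}^j$ is omitted if $j=\infty$.
\end{theorem}

The hypotheses hold for $n=3$ and $d\ge7$, with $j=\infty$, and in the following cases, which are those of the main theorem of \cite{Dlu}.
\begin{center}\small\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c||cccccccc|cccc|cc|cc|c|c|c}
$n$&\multicolumn{8}{c|}{4}&\multicolumn{4}{c|}{5}&\multicolumn{2}{c|}{6}&\multicolumn{2}{c|}{7}&8&9&10\\\hline
$d$&5&6&7&8&9&10&12&18&4&5&6&8&4&5&3&4&3&3&3\\
$j$&$\infty$&$\infty$&14&8&6&5&4&3&$\infty$&5&3&2&4&2&$\infty$&2&6&3&2\\
$\ell$&5&3&7&2&9&5&3&9&4&2&3&8&2&5&6&4&3&2&3
\end{tabular}
\end{center}
The table in the arXiv version of \cite{Dlu} has $\ell=4$ at $(n,d)=(4,8)$. This is a misprint. The formula for $\ell$ in that paper gives $2$, and Remark~\ref{rem:misprint} shows that the statement is false with $4$.

\subsection*{Some history and context}
Squier \cite{Squ} conjectured a description of these kernels, and Funar and Kohno \cite{FK} studied the three-strand case. One motivation in \cite{Dlu} was the faithfulness of $\beta_4$, a proof of which has since been announced in \cite{BBB}.

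Dlugie deduces Theorem~\ref{thm:main} from Thurston's orbifold theorem \cite{Thu}, a geometric form of results of Deligne and Mostow \cite{DM,Mos}. The deduction is brief, and the difficulty lies in the theorem quoted. Thurston shows that the completed moduli space of cone metrics is a cone manifold near every stratum, and then produces orbifold charts by induction on codimension.

The argument closest to ours is in Schwartz's notes on Thurston's paper \cite{Sch}. Schwartz completes a cover of moduli space, removes the singularities of real codimension two, and avoids the rest by general position. We take this outline from him. To carry it out he equips the completion with a stratification and a ``fibered cone structure'' along every stratum, and uses these to bound the dimension of the bad set.

Our simplification is to dispense with this structure theory. A residue formula shows that the positions of the cone points are Lipschitz functions for the complex hyperbolic metric, even near collisions. So they converge along any path of finite length. A comparison of areas then puts the periods of all multiple collisions in countably many linear subspaces of codimension at least two. Coning a loop off to a generic point finishes the proof. We use no cone manifolds, orbifolds, induction on strata, finiteness of volume, or discreteness of the monodromy group.

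Several ingredients are classical. The cohomological setting and the expansion of periods at a colliding pair are those of \cite{DM}; see also \cite[\S1]{Loo}. The residue formula is a form of the usual first variation of periods, and it reflects the Weil--Petersson description of the metric studied in \cite{Wan}. For the Burau representation as a monodromy, see \cite{McM}. We prove what we need of all this. We assume only standard facts about de Rham cohomology, path lifting, braid groups \cite{Bir} and Teichm\"uller space \cite{FM}.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:periods} defines the period map and proves the Lipschitz estimate.
\item Section~\ref{sec:burau} identifies its monodromy and proves the easy inclusion.
\item Section~\ref{sec:completion} studies paths of finite length.
\item Section~\ref{sec:kernel} proves Theorem~\ref{thm:main}.
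\item Section~\ref{sec:future} comments on the limits of the method.
\end{itemize}

\section{Periods of Cone Metrics on the Sphere}\label{sec:periods}

Here we map Teichm\"uller space to complex hyperbolic space. We allow general weights, since we will also need configurations in which some points have merged.

Fix $m\ge3$ weights $\mu_k\in(0,1)$ with sum $2$. A configuration $x$ of $m$ distinct points $x_k\in\PP^1$ determines the multivalued form
\[
\omega_x=\prod_k(z-x_k)^{-\mu_k}\,dz,
\]
where a factor with $x_k=\infty$ is omitted. A M\"obius change of coordinate multiplies $\omega_x$ by a constant. Put $\|g\,dz\|^2=\int_\C|g|^2\,dA$. Then $|\omega_x|^2$ is a Euclidean cone metric of area $\|\omega_x\|^2$.

A \emph{twisted form} on $\PP^1\setminus\{x_k\}$ is a multivalued form with the same multipliers as $\omega_x$. The multiplier around $x_k$ is $e^{-2\pi i\mu_k}\ne1$. Recall that
\begin{equation}\label{eq:annulus}
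\text{\emph{an annulus whose multiplier is not $1$ has zero twisted cohomology.}}
\end{equation}
So a closed twisted $1$-form $\alpha$ has a unique twisted primitive $F$ near the punctures, and $\alpha-d(\chi F)$ has compact support for a cutoff function $\chi$. The first twisted cohomology groups with and without compact supports therefore agree. Call this space $V$. As $H^0=H^2=0$, the Euler characteristic gives $\dim V=m-2$.

On $V$ we have the Hermitian form
\[
\langle\alpha,\alpha'\rangle=\frac i2\int\alpha\wedge\overline{\alpha'},
\]
where at least one representative has compact support. We may also use two representatives that are $O(|z-x_k|^{\varepsilon-1})$ at each puncture, with $\varepsilon>0$. Indeed, then $F=O(|z-x_k|^\varepsilon)$, and the correction tends to $0$ as the support of $\chi$ shrinks. For the same reason such representatives compute the integral of a class along an arc between punctures. In particular $\langle\omega_x,\omega_x\rangle=\|\omega_x\|^2$.

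Let $\T$ be the Teichm\"uller space of the sphere with $m$ marked points. Markings identify all the spaces $V$, up to unit scalars, and we obtain the holomorphic \emph{period map}
\[
P:\T\to\BB=\{[v]\in\PP(V):\langle v,v\rangle>0\},\qquad P(x)=[\omega_x].
\]
Once the signature is known to be $(1,m-3)$, the domain $\BB$ is a round ball in an affine chart and carries the complete complex hyperbolic metric. The speed of a path $[v(s)]$ is the largest value of $|\langle\dot v,e\rangle|/\sqrt{\langle v,v\rangle}$ over $e\perp v$ with $\langle e,e\rangle=-1$. We pull this metric back to $\T$.

\begin{lemma}[The cone points move slowly]\label{lem:residue}
The form on $V$ has signature $(1,m-3)$, and $P$ is a local biholomorphism. If three points $x_a,x_b,x_c$ are held fixed and all points stay in a fixed bounded subset of $\C$, then there is a constant $C$ such that along every smooth path $\gamma$ in $\T$,
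\[
|\dot x_k|\le C\,\|\omega_x\|\,|\dot\gamma|\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
Put $Q(z)=(z-x_a)(z-x_b)(z-x_c)$, and for $k\ne a,b,c$ put
\[
\varphi_k=\frac{Q(x_k)}{(z-x_k)Q(z)},\qquad \eta_k=\varphi_k\prod_h(z-x_h)^{\mu_h}\,dz.
\]
The residue of $\varphi_k$ at $x_k$ is $1$, and its other residues are polynomials in $x_k$. Hence $|\eta_k/dz|$ is at most a constant times $\sum_{h\in\{k,a,b,c\}}|z-x_h|^{\mu_h-1}$ on a large disk, and is $O(|z|^{-2})$ outside it. So $\|\eta_k\|$ is bounded, however close the points come to each other.

The $m-3$ forms $\overline{\eta_k}$ are closed, twisted, antiholomorphic and linearly independent. They therefore span a negative definite subspace of dimension $m-3$ orthogonal to $\omega_x$. This gives the signature.

The derivative of the class of $\omega=\omega_x$ along a path is the class of $\dot\omega$, the derivative at fixed $z$. Near $x_h$, the primitive of $\dot\omega$ is $F=-(\dot x_h+O(z-x_h))\,\omega/dz$. Thus $F\eta_k$ is meromorphic there, with residue $-\dot x_k$ if $h=k$ and $0$ otherwise. Since $\dot\omega\wedge\eta_k=0$, Stokes' theorem gives
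\[
\langle\dot\omega,\overline{\eta_k}\rangle
=\frac i2\int(\dot\omega-d(\chi F))\wedge\eta_k
=\frac i2\sum_h\oint_{x_h}F\eta_k=\pi\dot x_k .
\]
Hence $\pi|\dot x_k|\le\|\eta_k\|\,\|\omega\|\,|\dot\gamma|$. This is the estimate. It also shows that $dP$ is injective, and $\dim\T=m-3=\dim\BB$.
\end{proof}

\section{The Burau Representation as Monodromy}\label{sec:burau}

In this section we specialize to the weights of Theorem~\ref{thm:main}. The kernel of $\beta(-q)$ is unchanged by Galois conjugation, so we take $q=e^{2\pi i/d}$ and $t=-q=e^{-2\pi i\mu}$. Give $x_1,\dots,x_n$ the weight $\mu$, and give one more point $x_0$ the weight $2-n\mu\in(0,1)$.

The mapping classes fixing $x_0$ form the group $G=B_n/\langle\tau_n\rangle$. It acts properly discontinuously on $\T$, and $P$ is equivariant. The stabilizer of $x\in\T$ consists of the M\"obius maps that fix $x_0$ and permute the other points. Since $n\ge3$, it is trivial for a dense set of $x$.

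Recall that $\beta_n(\sigma_k)$ differs from the identity only in row $k$. That row has entries $t,-t,1$ in columns $k-1,k,k+1$, where columns out of range are dropped. Also $\beta_n(\tau_n)=t^nI$.

\begin{lemma}\label{lem:burau}
The braid group acts on $V$ through $\beta(-q)$. Moreover, $\sigma^d$ lies in $\ker\beta(-q)$, and so does $\tau_{n-1}^j$ if $j<\infty$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n$ be the standard loops about $x_1,\dots,x_n$. A class in $V$ is given by its integrals $c_k$ along the $g_k$, modulo adding the same constant to all of them. Artin's automorphism $\sigma_k$ sends $(g_k,g_{k+1})$ to $(g_kg_{k+1}g_k^{-1},g_k)$, and so sends $(c_k,c_{k+1})$ to $((1-t)c_k+tc_{k+1},c_k)$. In the coordinates $z_k=c_{k+1}-c_k$ this reads
\[
(z_{k-1},z_k,z_{k+1})\mapsto(z_{k-1}+tz_k,\,-tz_k,\,z_k+z_{k+1}),
\]
which is right multiplication by $\beta_n(\sigma_k)$.

This matrix fixes a hyperplane and has remaining eigenvalue $q\neq1$, so it has order $d$. Next, restricting to $B_{n-1}$ gives
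\[
\beta_n(\tau_{n-1})=\begin{pmatrix}t^{n-1}I_{n-2}&*\\0&1\end{pmatrix}.
\]
If $j<\infty$, then $t^{n-1}=e^{-2\pi i/j}$, and $j\ge2$ because $(n-1)\mu<2$. So this matrix is diagonalizable of order $j$.
\end{proof}

Let $N$ be the image of $\ncl(\sigma^d,\tau_{n-1}^j)$ in $G$. By Lemma~\ref{lem:burau}, $P$ is $N$-invariant. As $P$ is locally injective, an element of $N$ that fixes a point fixes a neighborhood of it, and so is trivial. Thus $\T/N$ is a Riemannian manifold, and $P$ descends to a local isometry
\[
f:\T/N\to\BB.
\]
Our task is to show that $f$ is injective.

\section{The Completion of a Cover of Moduli Space}\label{sec:completion}

We now find where a path of finite length can end. Call a tuple $y\in(\PP^1)^{n+1}$ \emph{stable} if the total weight at each point of $\PP^1$ is less than $1$. Merging coincident entries and adding their weights gives a configuration as in Section~\ref{sec:periods}, with at least three points. If $y$ is stable and its entries are finite, then
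\begin{equation}\label{eq:area}
\|\omega_x\|\to\|\omega_y\|\quad\text{as }x\to y.
\end{equation}
Indeed, for a cluster $I$ of total weight $\mu_I<1$ we have
\[
\prod_{k\in I}|z-x_k|^{-2\mu_k}\le\sum_{k\in I}|z-x_k|^{-2\mu_I},
\]
so the area densities are uniformly integrable.

\begin{lemma}[Paths of finite length converge]\label{lem:converge}
Let $\gamma:[0,1)\to\T$ be a piecewise smooth path of finite length. After M\"obius transformations depending continuously on $s$, its configurations $x(s)$ converge to a stable tuple as $s\to1$.
\end{lemma}

\begin{proof}
Since $\BB$ is complete, $P(\gamma(s))$ converges to some $[v]\in\BB$.

\emph{Step 1: there is a stable limit along some sequence $s\to1$.} Put $x_0=\infty$, and let $p$ be the least integer with $p\mu\ge1$, so that $3\le p\le n$. For a $p$-element set $I\subset\{1,\dots,n\}$, let $\delta_I$ be the diameter of $\{x_k:k\in I\}$, and let $\Delta_I$ be the distance from this set to the other finite points.

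Given a sequence $s\to1$, pass to a subsequence on which the same $I$ minimizes $\delta_I$. Apply affine maps so that $\delta_I=1$ and one point of $I$ is at $0$, and pass to a convergent subsequence. No $p$ points have a common finite limit, and the weight that reaches $\infty$ is at most $2-p\mu\le1$. So the limit is stable unless $p\mu=1$ and $\delta_I/\Delta_I\to0$.

Suppose that no sequence has a stable limit. Then $p\mu=1$ and $\min_I\delta_I/\Delta_I\to0$ as $s\to1$. Two distinct sets $I,I'$ cannot satisfy both $\delta_I<\Delta_I$ and $\delta_{I'}<\Delta_{I'}$. For they meet, as $n<2p$, and points $a\in I\cap I'$, $b\in I\setminus I'$, $b'\in I'\setminus I$ would give $|x_a-x_b|<|x_a-x_{b'}|<|x_a-x_b|$. By continuity, a single $I$ therefore works for all $s$ near $1$.

A round annulus separating $I$ from the other points then has constant isotopy class, and its multiplier is $1$. If $\chi$ passes from $0$ to $1$ across it, then $d\chi$ defines a class $e\in V$, independent of $s$ up to unit scalars. We have $\langle e,e\rangle=0$ and $|\langle\omega_x,e\rangle|=\frac12|\oint\omega_x|$, the integral being taken around the annulus.

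Choose the coordinate so that the points of $I$ tend to $0$ and the others to $\infty$. After multiplication by constants, $\omega_x\to dz/z$ locally uniformly on $\C^*$. So $|\oint\omega_x|\to2\pi$, while $\|\omega_x\|\to\infty$ by Fatou's lemma. Hence $e\ne0$ and $\langle v,e\rangle=0$. This is impossible, because $v^\perp$ is negative definite.

\emph{Step 2: the whole path converges.} Let $y$ be a stable limit along a sequence, in a coordinate where its entries are finite. Choose three indices with distinct limits, and normalize $x(s)$ so that these three points are constantly equal to their limits. By \eqref{eq:area} and Lemma~\ref{lem:residue}, we have $|\dot x_k|\le C'|\dot\gamma|$ whenever $x(s)$ lies in a fixed neighborhood of $y$. The path comes arbitrarily close to $y$ at times when its remaining length is arbitrarily small. So it eventually stays in this neighborhood, and it converges to $y$.
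\end{proof}

Let $X$ be the metric completion of $\T/N$. The map $f$ extends to a $1$-Lipschitz map $f:X\to\BB$. Call a point of $X$ \emph{regular} if $f$ maps a neighborhood of it isometrically onto an open subset of $\BB$.

\begin{proposition}[Almost every point is regular]\label{prop:regular}
There is a countable union $Z\subset\PP(V)$ of projective subspaces of complex codimension at least $2$ such that every $\xi\in X$ with $f(\xi)\notin Z$ is regular.
\end{proposition}

\begin{proof}
The point $\xi$ is the end of a path of finite length in $\T/N$. Lift it to a path $\gamma$ in $\T$. Let $y$ be the stable limit given by Lemma~\ref{lem:converge}, and let $r$ be the number of its distinct entries. If $r=n+1$, then $\gamma$ converges in $\T$ and $\xi$ is regular.

Otherwise, choose disjoint disks about the $r$ points. They contain the points $x_k(s)$ for $s$ near $1$, and the multipliers around their boundaries are not $1$. By \eqref{eq:annulus} and Mayer--Vietoris,
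\[
V=W\oplus U,
\]
where $W$ consists of the classes supported inside the disks and $U$ of those supported outside. This splitting is orthogonal and independent of $s$. Restriction to the outside kills $W$, and it identifies $U$ with the cohomology space of the merged configuration $y$. So $U$ has signature $(1,r-3)$ by Lemma~\ref{lem:residue}, and $W$ is negative definite.

Write $\omega_x=\omega^W+\omega^U$ in $V$. Outside the disks $\omega_x\to\omega_y$, so $\omega^U\to\omega_y$ in $U$. By \eqref{eq:area},
\[
\langle\omega^W,\omega^W\rangle=\|\omega_x\|^2-\langle\omega^U,\omega^U\rangle\to0 .
\]
Thus $\omega^W\to0$, and $f(\xi)\in\PP(U)$.

\emph{The case $r\le n-1$.} Here $U$ has codimension $n+1-r\ge2$. It depends only on the isotopy class of the system of disks, and there are countably many such classes. Let $Z$ be the union of all the subspaces $\PP(U)$ arising in this case.

\emph{The case $r=n$.} We show that $\xi$ is regular. Exactly two points $x_a,x_b$ collide. Put $\kappa=1-\mu_a-\mu_b$, which is positive by stability. If $a,b\ne0$, then $\kappa=2/d$. If one of them is $0$, then $\kappa=(n-1)\mu-1=1/j$.

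Normalize so that $x_a=u$, $x_b=-u$, and two other points are at $1$ and $\infty$. Let $\zeta\in\C^{n-3}$ list the remaining positions, with limit $\zeta_0$. For $u\neq0$ small and $\zeta$ near $\zeta_0$, the parameters $(\log u,\zeta)$ range over a simply connected set. So this family lifts to $\T$, and we choose the lift that contains the tail of $\gamma$. Put $w=u^\kappa$.

If $a,b\ne0$, then adding $\pi i$ to $\log u$ changes the marking by a half twist, conjugate to $\sigma^{\pm1}$. Otherwise, adding $2\pi i$ changes it by the twist about a curve with $x_a,x_b$ on one side and $n-1$ of the points $x_1,\dots,x_n$ on the other. This twist is conjugate to $\tau_{n-1}^{\pm1}$. In both cases, adding $2\pi i/\kappa$ changes the marking by an element of $N$. The family therefore descends to a map $\psi(w,\zeta)\in\T/N$, defined for small $w\ne0$.

Now $\dim W=1$, and integration along $[-u,u]$ is a linear functional that kills $U$. Substituting $z=u\lambda$ gives
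\[
\int_{-u}^u\omega_x=u^\kappa\int_{-1}^1(\lambda-1)^{-\mu_a}(\lambda+1)^{-\mu_b}g(u\lambda,\zeta)\,d\lambda=:w\,h(u,\zeta),
\]
where $g$ collects the other factors and is holomorphic and nonzero near $(0,\zeta_0)$. So $h$ is holomorphic, and $h(0,\zeta_0)\ne0$, being a nonzero multiple of a beta integral. The functional is thus a coordinate on $W$. Outside the disks,
\[
\omega_x=z^{\kappa-1}(1-u/z)^{-\mu_a}(1+u/z)^{-\mu_b}g(z,\zeta)\,dz,
\]
so $\omega^U$ is also holomorphic in $(u,\zeta)$ near $(0,\zeta_0)$.

If $a,b\ne0$, then $h$ and $\omega^U$ are even in $u$, and $u^2=w^d$. Otherwise $u=w^j$. In both cases
\[
\Phi(w,\zeta):=f(\psi(w,\zeta))=[\,w\,h:\omega^U\,]
\]
extends holomorphically to $w=0$, and $\Phi(0,\zeta_0)=f(\xi)$. On $w=0$ it is the period map of the merged configuration, a local biholomorphism to $\PP(U)$ by Lemma~\ref{lem:residue}. Its $w$-derivative is transverse to $\PP(U)$, since $h\ne0$. So $\Phi$ has a local inverse on a small metric ball $D$ about $f(\xi)$, and $\theta=\psi\circ\Phi^{-1}$ is a section of $f$ over $D\setminus\PP(U)$.

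Removing $\PP(U)$ does not change path distances in $D$. Hence $\theta$ extends to an isometric embedding $D\to X$, which sends $f(\xi)$ to $\xi$. It remains to see that its image is a neighborhood of $\xi$. Take a point of $\T/N$ near $\xi$ and off the hypersurface $f^{-1}(\PP(U))$. It can be joined to $\theta(D\setminus\PP(U))$ by a short path avoiding that hypersurface, so it lies in $\theta(D)$ by uniqueness of lifts. Such points are dense near $\xi$, and $\theta$ sends smaller closed balls to compact sets. So $\theta(D)$ contains a neighborhood of $\xi$.
\end{proof}

\section{The Kernel at Roots of Unity}\label{sec:kernel}

In this section we show that $f$ is injective and deduce the theorem. We need the homotopy lifting theorem \cite[Theorem 4.10]{For}, which applies to any local homeomorphism of Hausdorff spaces. It says that if every path in a homotopy with fixed endpoints lifts from a given starting point, then all these lifts end at the same point.

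\begin{lemma}\label{lem:injective}
The map $f:\T/N\to\BB$ is injective.
\end{lemma}

\begin{proof}
The regular points form an open set $X'\subset X$. It is connected, since it contains the connected dense set $\T/N$. Regard $\BB$ as a convex subset of a real affine space. There $Z$ is a countable union of affine subspaces of real codimension at least $4$.

A straight segment $[a,b]\subset\BB$ with $(a,b]\cap Z=\emptyset$ lifts to $X'$ from any point of $X'$ above $a$. Indeed, a lift of a half-open initial piece has finite length, so it converges in $X$. The limit is regular by Proposition~\ref{prop:regular}, so the lift continues.

Suppose that $f(\xi)=f(\xi')$ with $\xi,\xi'\in X'$. Join $\xi$ to $\xi'$ by a path $c:[0,1]\to X'$ such that $f\circ c$ is polygonal. An edge of this polygon and one of the subspaces of $Z$ together span a proper affine subspace. Choose $b\in\BB$ outside these countably many spans. Then $(a,b]$ misses $Z$ for every point $a$ of the polygon.

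For each $s$, follow $f\circ c$ until time $s$ and then go straight to $b$. These paths form a homotopy with fixed endpoints, and each of them lifts from $\xi$. So their lifts end at the same point. Taking $s=0$ and $s=1$, we find that the lifts of the segment $[f(\xi),b]$ from $\xi$ and from $\xi'$ have the same endpoint. Uniqueness of lifts gives $\xi=\xi'$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=\ncl(\sigma^d,\tau_{n-1}^j)$. By Lemma~\ref{lem:burau} and the formula $\beta_n(\tau_n)=t^nI$, the group $K\cdot\langle\tau_n^\ell\rangle$ lies in $\ker\beta(-q)$.

Conversely, let $b\in\ker\beta(-q)$, and choose $x\in\T$ with trivial stabilizer in $G$. Then $P(bx)=P(x)$ by Lemma~\ref{lem:burau}, so $bx\in Nx$ by Lemma~\ref{lem:injective}. The image of $b$ in $G$ therefore lies in $N$. That is, $b=b'\tau_n^k$ for some $b'\in K$ and $k\in\mathbb Z$. Applying $\beta(-q)$ gives $(-q)^{nk}=1$, so $\ell$ divides $k$.
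\end{proof}

\begin{remark}[The case $(n,d)=(4,8)$]\label{rem:misprint}
Here $t$ is a primitive eighth root of unity, so $\tau_4^2\in\ker\beta(-q)$. Compose the homomorphism $B_4\to B_3$ given by $\sigma_1,\sigma_3\mapsto\sigma_1$ and $\sigma_2\mapsto\sigma_2$ with $\beta_3$ at this value of $t$. The composite sends $\tau_3$ to $t^3I$ and $\tau_4$ to $t^6I$. It kills $\sigma^8$, $\tau_3^8$ and $\tau_4^4$, but sends $\tau_4^2$ to $-I$. So $\ell=2$ cannot be replaced by $4$.
\end{remark}

\section{Future Directions}\label{sec:future}

\subsection*{Nonintegral exponents}
The reverse inclusion uses the integrality of $j$ to make $w=u^\kappa$ a local coordinate at a colliding pair. For $(n,d)=(11,3)$, a case left open in \cite{Dlu}, one of the exponents is $\kappa=2/3$. The period map then branches, and our argument does not determine the kernel.

\subsection*{Unequal weights}
Lemma~\ref{lem:residue} holds for arbitrary weights. It would be natural to apply the same method to specializations of the Gassner representation, about which \cite{Dlu} also asks. We have not pursued this here.

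\end{document}
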